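# A short proof of well-posedness for the coagulation–multiple-fragmentation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cepeda proved that the coagulation–multiple-fragmentation equation has a unique global measure solution for every initial datum with a finite moment of order $\lambda\in(0,1]$, when the coagulation kernel is homogeneous-like of degree $\lambda$ and the fragmentation kernel is bounded. The dislocation measure may be infinite. We give a short, self-contained proof. Uniqueness follows from one convexity lemma about an optimal Hölder test function, which treats coagulation and fragmentation alike. Existence follows from an explicit Euler scheme and one tightness estimate. The proof works under weaker hypotheses: in particular, the kernels need only satisfy a Hölder condition.

## 1. Introduction

### 1.1 Setting

Fix $\lambda\in(0,1]$ and write $\langle c,f\rangle=\int f\,dc$. Let $\mathcal M$ be the set of non-negative Borel measures $c$ on $(0,\infty)$ with
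$$M(c):=\int x^\lambda\,c(dx)<\infty .$$
Let $\mathcal H$ be the space of functions $\phi:[0,\infty)\to\mathbb R$ with $\phi(0)=0$ and
$$[\phi]:=\sup_{0\le x<x'}\frac{|\phi(x')-\phi(x)|}{(x'-x)^\lambda}<\infty .$$
Thus $|\phi(x)|\le[\phi]x^\lambda$. The space $\mathcal H$ contains $x^\lambda$. It also contains $C^1_c((0,\infty))$, so it separates the elements of $\mathcal M$.

Particles of masses $x$ and $y$ merge at rate $K(x,y)=K(y,x)\ge0$. A particle of mass $x$ splits into $\theta_1x,\theta_2x,\dots$ at rate $F(x)\beta(d\theta)$, where $F\ge0$ and $\beta$ is a measure on
$$\Theta=\{\theta=(\theta_i)_{i\ge1}:\ 1>\theta_1\ge\theta_2\ge\dots\ge0\}.$$
This fragmentation mechanism is due to Bertoin [2]. **Throughout the paper we assume**
$$C_\beta:=\int_\Theta\rho\,d\beta<\infty,\qquad\text{where}\quad \rho(\theta):=(1-\theta_1)^\lambda+\sum_{i\ge2}\theta_i^\lambda .$$
We discard the null set $\{\rho=\infty\}$. Since $\rho>0$, the measure $\beta$ is $\sigma$-finite. Put
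$$A\phi(x,y)=\phi(x+y)-\phi(x)-\phi(y),\qquad B\phi(\theta,x)=\sum_{i\ge1}\phi(\theta_ix)-\phi(x),$$
$$Q(c,\phi)=\frac12\iint K(x,y)A\phi(x,y)\,c(dx)c(dy)+\iint F(x)B\phi(\theta,x)\,\beta(d\theta)c(dx).$$

As in [4], a **weak solution** is a family $(c_t)_{t\ge0}\subset\mathcal M$ such that $M(c_t)$ is bounded on bounded time intervals and, for every $\phi\in\mathcal H$, the map $t\mapsto\langle c_t,\phi\rangle$ is differentiable on $[0,\infty)$ with
$$\frac d{dt}\langle c_t,\phi\rangle=Q(c_t,\phi).$$

### 1.2 Known results

**Theorem 1 (Cepeda [4]).** *Let $K$ and $F$ be locally Lipschitz on $(0,\infty)^2$ and $(0,\infty)$. Suppose that, with the derivative bounds holding almost everywhere,*
$$K(x,y)\le\kappa_0(x+y)^\lambda,\qquad (x\wedge y)^\lambda|\partial_xK(x,y)|\le\kappa_1x^{\lambda-1}y^\lambda,$$
$$F(x)\le\kappa_2,\qquad |F'(x)|\le\kappa_3/x .$$
*Suppose also that $\sum_i\theta_i\le1$ for $\beta$-almost every $\theta$. Then for every $c^{in}\in\mathcal M$ there is exactly one weak solution with $c_0=c^{in}$.*

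The case $F=0$ is due to Fournier and Laurençot [5]. The point of both results is that a single moment suffices. The uniqueness theorems of Norris [8] and Throm [10] for coagulation allow rougher kernels but require additional moments.

The only proof of Theorem 1 that I know is the original one, which runs as follows.

- For uniqueness, it differentiates the distance
$$d_\lambda(c,d)=\int_0^\infty x^{\lambda-1}\big|(c-d)((x,\infty))\big|\,dx .$$
This requires an evolution equation for the tails, their time regularity in a weighted $L^1$ space, and integrations by parts with truncations and boundary terms. The coagulation half of this work is quoted from [5].
- For existence, it first solves a bounded problem by two nested Picard iterations and an integrating factor. A Cauchy-sequence argument then treats data with a finite second moment, and another one removes that moment.

### 1.3 What is new

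We use a growth condition and a regularity condition, with a constant $\kappa>0$.

**(G)** $K$ and $F$ are continuous, $K(x,y)\le\kappa(x\vee y)^\lambda$, and $F\le\kappa$.

**(R)** For all $0<x<x'$ and $y>0$,
$$(x\wedge y)^\lambda|K(x',y)-K(x,y)|\le\kappa\,y^\lambda(x'-x)^\lambda,\qquad x^\lambda|F(x')-F(x)|\le\kappa\,(x'-x)^\lambda .$$

We compare measures in the norm dual to the space of test functions:
$$D(c,d)=\sup\{\langle c-d,\phi\rangle:\ \phi\in\mathcal H,\ [\phi]\le1\}\le M(c)+M(d).$$

**Theorem 2.**

(a) *Under* (G)*, for every $c^{in}\in\mathcal M$ there is a weak solution with $c_0=c^{in}$.*

(b) *Under* (G) *and* (R)*, any two weak solutions satisfy*
$$D(c_t,d_t)\le D(c_0,d_0)\exp\Big(\kappa\int_0^t\big(M(c_s)+M(d_s)+2C_\beta\big)\,ds\Big).$$
*In particular, the solution in* (a) *is unique.*

Theorem 2 contains Theorem 1, as we check in Section 2. It does not need $\sum_i\theta_i\le1$. For $\lambda<1$ it also covers kernels that are not locally Lipschitz, such as $K(x,y)=|x-y|^\lambda$.

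The main contribution is the proof. Uniqueness uses only the weak formulation, with test functions that do not depend on time. There are no tail equations and no integrations by parts. Existence uses one explicit sequence of approximations. There is no fixed point, no higher moment, and no truncation of the initial datum or of the number of fragments.

No result on coagulation or fragmentation is quoted. Besides basic integration theory and the Arzelà–Ascoli and Gronwall theorems, we use two textbook facts [3] about narrow convergence of finite measures on a Polish space, that is, convergence against bounded continuous functions:

- A tight family of bounded total mass has compact metrizable closure (Prokhorov).
- If $\nu_j\to\nu$, then $\nu_j\otimes\nu_j\to\nu\otimes\nu$.

**Origin of the ideas.** The use of a transport-type distance of homogeneity $\lambda$ for coagulation comes from [5]. Differentiating a Kantorovich distance by freezing an optimal test function is a known device; see Alfonsi, Corbetta and Jourdain [1] for Markov processes. Lemma 3 below is a dual form of the usual coupling of jumps, used for instance by Fournier and Perthame [6]. Estimating on the side of the test functions is a theme of Kolokoltsov's book [7]. Existence by truncation and compactness is classical in this subject; see Stewart [9].

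## 2. Preliminaries

**Theorem 2 implies Theorem 1.** Under the hypotheses of Theorem 1, for $0<x<x'$,
$$
\begin{aligned}
(x\wedge y)^\lambda|K(x',y)-K(x,y)|&\le\int_x^{x'}(z\wedge y)^\lambda|\partial_zK(z,y)|\,dz\le\frac{\kappa_1}\lambda\,y^\lambda\,(x'^\lambda-x^\lambda),\\
x^\lambda|F(x')-F(x)|&\le\int_x^{x'}z^\lambda|F'(z)|\,dz\le\frac{\kappa_3}\lambda\,(x'^\lambda-x^\lambda).
\end{aligned}\tag{1}
$$
The resulting bound on $K$ holds for almost every $y$, hence for every $y$ by continuity. Since $x'^\lambda-x^\lambda\le(x'-x)^\lambda$, conditions (G) and (R) hold with $\kappa=\max(2\kappa_0,\kappa_1/\lambda,\kappa_2,\kappa_3/\lambda)$.

**Elementary bounds.** From now on we assume (G). Let $\phi\in\mathcal H$. In $A\phi$, pair $\phi(x+y)$ with $\phi(x\vee y)$. In $B\phi$, pair $\phi(\theta_1x)$ with $\phi(x)$. This gives
$$|A\phi(x,y)|\le2[\phi](x\wedge y)^\lambda,\qquad |B\phi(\theta,x)|\le[\phi]\rho(\theta)x^\lambda. \tag{2}$$
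By (G), it follows that
$$|KA\phi|\le2\kappa[\phi]\,x^\lambda y^\lambda,\qquad |FB\phi|\le\kappa[\phi]\,\rho(\theta)x^\lambda. \tag{3}$$
Hence the integrals defining $Q$ converge absolutely, and
$$|Q(c,\phi)|\le\kappa[\phi]\,M(c)\big(M(c)+C_\beta\big). \tag{4}$$
We shall also use the inequality $\sum_{i\ge1}\theta_i^\lambda\le1+\rho(\theta)$.

## 3. Uniqueness: proof of Theorem 2(b)

Let $c,d\in\mathcal M$. Call $\phi\in\mathcal H$ **optimal** for $(c,d)$ if $[\phi]\le1$ and $\langle c-d,\phi\rangle=D(c,d)$. An optimal function exists. Indeed, by Arzelà–Ascoli a maximizing sequence has a locally uniformly convergent subsequence. The limit is optimal by dominated convergence, with dominating function $x^\lambda$.

**Lemma 3.** *Let $\phi$ be optimal for $(c,d)$. Let $g\in\mathcal H$, and let $a:(0,\infty)\to[0,N]$ be measurable, where $0<N<\infty$. Suppose that, for some $\gamma,\ell\ge0$,*
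$$[\phi+g]\le1+\gamma\qquad\text{and}\qquad |g(x)|\,|a(x')-a(x)|\le\ell\,(x'-x)^\lambda\quad\text{for }0<x<x'.$$
*Then $\langle c-d,ag\rangle\le(N\gamma+\ell)\,D(c,d)$.*

*Proof.* Let $\psi=\phi+ag/N$, extended continuously by $\psi(0)=0$. Fix $0<x<x'$. Write $\Delta f=f(x')-f(x)$ and $p=a(x')/N\in[0,1]$. Then
$$\Delta\psi=(1-p)\,\Delta\phi+p\,\Delta(\phi+g)+\frac{g(x)\,\Delta a}N .$$
Hence $[\psi]\le1+\gamma+\ell/N$. Since $\phi$ is optimal,
$$D(c,d)+\frac1N\langle c-d,ag\rangle=\langle c-d,\psi\rangle\le\Big(1+\gamma+\frac\ell N\Big)D(c,d).\qquad\square$$

When $\gamma=0$, the conclusion does not depend on $N$. This is why an unbounded $K$ causes no difficulty.

Assume (R), and let $\phi$ be optimal for $(c,d)$. We apply the lemma twice.

**Coagulation.** Fix $y>0$. Take $g=A\phi(\cdot,y)$ and $a=K(\cdot,y)\wedge N$. Then $\phi+g=\phi(\cdot+y)-\phi(y)$, so we may take $\gamma=0$. Truncation at $N$ does not increase the increments of $K$, so by (2) and (R) we may take $\ell=2\kappa y^\lambda$. Letting $N\to\infty$, with domination given by (3), we obtain
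$$\int K(x,y)A\phi(x,y)\,(c-d)(dx)\le2\kappa\,y^\lambda\,D(c,d). \tag{5}$$

**Fragmentation.** Fix $\theta$. Take $g=B\phi(\theta,\cdot)$, $a=F$ and $N=\kappa$. Then $\phi+g=\sum_i\phi(\theta_i\,\cdot)$, so $[\phi+g]\le\sum_i\theta_i^\lambda$ and we may take $\gamma=\rho(\theta)$. By (2) and (R) we may take $\ell=\kappa\rho(\theta)$. Thus
$$\int F(x)B\phi(\theta,x)\,(c-d)(dx)\le2\kappa\,\rho(\theta)\,D(c,d). \tag{6}$$

Integrate (5) against $\frac12(c+d)(dy)$, integrate (6) against $\beta(d\theta)$, and add. Fubini's theorem applies by (3). The mixed terms in $(c-d)\otimes(c+d)$ cancel because $KA\phi$ is symmetric. So, for optimal $\phi$,
$$Q(c,\phi)-Q(d,\phi)\le\kappa\big(M(c)+M(d)+2C_\beta\big)D(c,d). \tag{7}$$

**Conclusion.** Let $(c_t)$ and $(d_t)$ be weak solutions, and put $u(t)=D(c_t,d_t)$. By (4) and the mean value theorem, the functions $t\mapsto\langle c_t-d_t,\phi\rangle$ with $[\phi]\le1$ are uniformly Lipschitz on bounded intervals. Their supremum $u$ is therefore locally Lipschitz.

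Let $t>0$ be a point where $u$ is differentiable, and let $\phi$ be optimal for $(c_t,d_t)$. The function $s\mapsto u(s)-\langle c_s-d_s,\phi\rangle$ is non-negative and vanishes at $s=t$, so its derivative at $t$ is zero. By (7),
$$u'(t)=Q(c_t,\phi)-Q(d_t,\phi)\le\kappa\big(M(c_t)+M(d_t)+2C_\beta\big)\,u(t).$$
This holds for almost every $t$, and Gronwall's lemma gives the estimate in (b). Uniqueness follows because $\mathcal H$ separates the elements of $\mathcal M$. $\square$

## 4. Existence: proof of Theorem 2(a)

This section uses only (G). Put $m_t=e^{\kappa C_\beta t}M(c^{in})$.

### Step 1. The Euler scheme

For $n\ge1$ let
$$I_n=[1/n,n],\qquad K_n=K\,\mathbf 1_{I_n\times I_n},\qquad \beta_n=\mathbf 1_{\{\rho>1/n\}}\,\beta .$$
Define $Q_n$ like $Q$, with $K_n,\beta_n$ in place of $K,\beta$. It also satisfies (4).

We have $K_n(x,y)\le\kappa n^2y^\lambda$ and $\beta_n(\Theta)\le nC_\beta$. So we can choose a time step $h=h_n\in(0,1/n]$ such that the loss rate
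$$r_c(x)=\int K_n(x,y)\,c(dy)+F(x)\beta_n(\Theta)\le\kappa\big(n^2M(c)+nC_\beta\big)$$
is at most $1/h$ whenever $M(c)\le m_n$. For such $c$, define a non-negative measure $S_nc$ on $(0,\infty)$ by
$$
\begin{aligned}
\langle S_nc,f\rangle={}&\int(1-hr_c)f\,dc+\frac h2\iint K_n(x,y)f(x+y)\,c(dx)c(dy)\\
&+h\iint F(x)\sum_{i\ge1}f(\theta_ix)\,\beta_n(d\theta)c(dx)
\end{aligned}
$$
for Borel $f\ge0$, with the convention $f(0)=0$. All three terms are finite for $f=x^\lambda$. Hence $S_nc\in\mathcal M$ and, by the symmetry of $K_n$,
$$\langle S_nc,f\rangle=\langle c,f\rangle+h\,Q_n(c,f)\qquad\text{whenever }f(x)/x^\lambda\text{ is bounded.} \tag{8}$$

For $f=x^\lambda$ we have $Af\le0$ and $Bf\le\rho(\theta)x^\lambda$. Therefore $M(S_nc)\le(1+h\kappa C_\beta)M(c)$. By induction, the measures
$$c^n_t:=S_n^{\lfloor t/h\rfloor}c^{in},\qquad 0\le t\le n,$$
are well defined and satisfy $M(c^n_t)\le m_t$. Summing (8) gives
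$$\langle c^n_t,\phi\rangle=\langle c^{in},\phi\rangle+\int_0^{h\lfloor t/h\rfloor}Q_n(c^n_s,\phi)\,ds,\qquad\phi\in\mathcal H. \tag{9}$$

### Step 2. Tightness

**Claim.** *For each $T>0$, the finite measures $x^\lambda c^n_t(dx)$ with $t\le T\le n$ form a tight family on $(0,\infty)$.*

One slowly varying cutoff handles $0$ and $\infty$ together. For $\varepsilon>0$ let
$$\chi(x)=\min(1,\varepsilon|\log x|),\qquad w(x)=x^\lambda\chi(x),\qquad w(0)=0 .$$
Then $\chi(xz)\le\chi(x)+\chi(z)$ for all $x,z>0$.

*Coagulation.* Let $y\le x$. Then $\chi(x+y)\le\chi(x)+\varepsilon y/x$. Also $(x+y)^\lambda\le x^\lambda+y^\lambda\le2x^\lambda$ and $y/x\le(y/x)^\lambda$. Hence
$$Aw(x,y)\le w(x+y)-w(x)\le y^\lambda\chi(x)+2\varepsilon x^\lambda\,\frac yx\le y^\lambda\big(\chi(x)+2\varepsilon\big).$$
By (G) and symmetry, for all $x,y>0$,
$$K_n(x,y)Aw(x,y)\le\kappa\,x^\lambda y^\lambda\big(\chi(x)+\chi(y)+2\varepsilon\big). \tag{10}$$

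*Fragmentation.* Since $w(\theta_ix)\le\theta_i^\lambda w(x)+x^\lambda w(\theta_i)$, we have
$$Bw(\theta,x)\le\rho(\theta)w(x)+x^\lambda\sum_{i\ge1}w(\theta_i). \tag{11}$$
Let $\varepsilon\le\lambda$. The inequality $z\log(1/z)\le1-z$, with $z=\theta_1^\lambda$, gives $w(\theta_1)\le1-\theta_1^\lambda\le(1-\theta_1)^\lambda$. Thus $\sum_iw(\theta_i)\le\rho(\theta)$. By dominated convergence, first in the sum and then in the integral,
$$\eta_\varepsilon:=\int\sum_{i\ge1}w(\theta_i)\,\beta(d\theta)\longrightarrow0\qquad\text{as }\varepsilon\to0 .$$

Put $L=\kappa(m_T+C_\beta)$ and $\delta_\varepsilon=\kappa m_T(\varepsilon m_T+\eta_\varepsilon)$. If $M(c)\le m_T$, then (10) and (11) give
$$Q_n(c,w)\le L\langle c,w\rangle+\delta_\varepsilon .$$
By (8), $\langle S_nc,w\rangle\le(1+hL)\langle c,w\rangle+h\delta_\varepsilon$. Iterating, we get
$$\langle c^n_t,w\rangle\le e^{LT}\big(\langle c^{in},w\rangle+T\delta_\varepsilon\big)\qquad\text{for }t\le T\le n.$$
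The right side does not depend on $n$ or $t$. It tends to $0$ with $\varepsilon$, since $\langle c^{in},w\rangle\to0$ by dominated convergence. As $w(x)=x^\lambda$ outside $[e^{-1/\varepsilon},e^{1/\varepsilon}]$, the claim follows.

### Step 3. Passage to the limit

Give $\mathcal M$ the topology of narrow convergence of the measures $x^\lambda c(dx)$. For $\phi\in\mathcal H$, the functions
$$\frac{\phi(x)}{x^\lambda},\qquad\frac{K(x,y)A\phi(x,y)}{x^\lambda y^\lambda},\qquad\frac{F(x)}{x^\lambda}\int B\phi(\theta,x)\,\beta(d\theta)$$
are bounded and continuous for $x,y>0$, by (3) and dominated convergence. Hence $c\mapsto\langle c,\phi\rangle$ and $c\mapsto Q(c,\phi)$ are continuous on $\mathcal M$.

By Step 2 and Prokhorov's theorem, the set $\{c^n_t:t\le T\le n\}$ has compact closure $\mathcal C_T$ in $\mathcal M$. Since $\mathcal H$ separates limit points, we have:

$(*)$ A sequence in $\mathcal C_T$ converges as soon as its integrals against every $\phi\in\mathcal H$ converge.

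By (9) and (4), for $s,t\le T\le n$,
$$|\langle c^n_t-c^n_s,\phi\rangle|\le Lm_T[\phi]\,\big(|t-s|+1/n\big). \tag{12}$$
By diagonal extraction, pass to a subsequence along which $c^n_t$ converges for every rational $t\ge0$. By (12), $\langle c^n_t,\phi\rangle$ is then a Cauchy sequence for every $t\ge0$ and every $\phi\in\mathcal H$. By $(*)$, $c^n_t$ converges to some $c_t$ for every $t$, and $c_t\in\mathcal C_T$ for $t\le T$. Clearly $c_0=c^{in}$. Letting $n\to\infty$ in (12) and using $(*)$ again shows that $t\mapsto c_t$ is continuous.

For $s\le T\le n$, (3) bounds the truncation error:
$$|Q_n(c^n_s,\phi)-Q(c^n_s,\phi)|\le\kappa[\phi]\,m_T\Big(2\int_{x\notin I_n}x^\lambda\,c^n_s(dx)+\int_{\{\rho\le1/n\}}\rho\,d\beta\Big).$$
This tends to $0$, by Step 2 and because $C_\beta<\infty$. Therefore $Q_n(c^n_s,\phi)\to Q(c_s,\phi)$ for every $s$. By (4) and dominated convergence, (9) becomes
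$$\langle c_t,\phi\rangle=\langle c^{in},\phi\rangle+\int_0^tQ(c_s,\phi)\,ds .$$
The integrand is continuous in $s$, so $t\mapsto\langle c_t,\phi\rangle$ is $C^1$ on $[0,\infty)$ with derivative $Q(c_t,\phi)$. Finally, $M(c_t)=\lim M(c_t^n)\le m_t$. Thus $(c_t)$ is a weak solution.

This completes the proof of Theorem 2, and hence of Theorem 1. $\square$

## 5. Remark: stability in the distance $d_\lambda$

The proof in [4] also gives a stability estimate in $d_\lambda$. It is not part of Theorem 1, but our argument recovers it under the hypotheses of that theorem.

Replace $(x'-x)^\lambda$ by the smaller quantity $x'^\lambda-x^\lambda$ in the definition of $[\phi]$ and in Lemma 3. The new unit ball is a closed subset of the old one. It consists of the functions $\phi(x)=\lambda\int_0^xz^{\lambda-1}v(z)\,dz$ with $|v|\le1$, so by Fubini's theorem $D$ becomes $\lambda d_\lambda$.

The three properties used in Section 3 remain true:

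- The map $\phi\mapsto\phi(\cdot+y)-\phi(y)$ does not increase the norm, by concavity of $x^\lambda$.
- Dilation by $\theta_i$ multiplies the norm by $\theta_i^\lambda$.
- Condition (R) holds in the modified form, by (1).

So the estimate of Theorem 2(b) also holds with $d_\lambda$ in place of $D$.
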